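\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Photoassisted resonant tunneling through superlattices to all orders:
a current peak at every rational bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the photoassisted current through a superlattice with several
subbands, to all orders in the interwell coupling and in the AC field.
Transfer Hamiltonian theory gives replicas of the dark peaks, displaced by
whole numbers of photons. We obtain the exact weak-scattering line shape
near each bias $eF_0d=(p/q)\hbar\omega$. For two subbands we prove that,
apart from a countable set of level spacings, there is a resonance at every
rational $p/q$, with a height that stays finite as the scattering rate
vanishes. The current then exceeds the dark intersubband peaks, and the
Tien--Gordon--Tucker prediction, by an unbounded factor. For resolved
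sidebands we also solve the half-integer resonance at arbitrary relaxation
and dephasing rates.
\end{abstract}
\maketitle

Vertical transport in semiconductor superlattices (SL) goes back to Esaki and
Tsu \cite{ET}. Kazarinov and Suris \cite{KS} showed that the current peaks
when the ground level of a well lines up with an excited level of its
neighbor, and that the peak saturates at a value set by intersubband
relaxation. Terahertz irradiation adds structure to these peaks \cite{exp}.
I\~narrea and Platero \cite{IP} explained it by combining the Transfer
Hamiltonian method with the sidebands of Tien and Gordon \cite{TG}. Their
current is of second order in the interwell coupling. Later microscopic
theories of sequential tunneling \cite{Wacker,reviews} keep this order, and
lead to Tucker's relation \cite{Tucker}
\begin{equation}
v_T(f_0)=\sum_n J_n^2(\beta)\,v_{dc}(f_0+n\omega).\label{tucker}
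\end{equation}
Here $\hbar=1$, $f_0=eF_0d$ is the dc drop per period,
$\beta=eF_{ac}d/\omega$, and $v_{dc}$ is the dark current per electron.
The same relation is exact for a sinusoidal miniband with one relaxation time
\cite{Ignatov}. Higher orders in the coupling have been studied for a driven
pair of levels \cite{Stoof,Brandes} and for two damped bands in a static
field \cite{Hone}.

A SL differs from a pair of levels in that an electron can cross many barriers
between two collisions. At $f_0=p\omega/q$ the Stark ladders turn into
quasienergy bands, known as fractional ladders \cite{ladders}. Fractional
features in transport have been found numerically \cite{Yan}. They also arise
from direct hopping between distant wells \cite{Romanov} and from the feedback
of the self-consistent field \cite{Alekseev}. For intersubband tunneling
between adjacent wells, we know of neither a general formula for such peaks
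nor a proof that they exist.

In this paper we provide both, in three statements. Statement (I) gives the
exact weak-scattering current near any rational bias. Statement (II) shows
that a peak is present at every one of them. Statement (III) extends the
current of Ref.~\cite{IP} to all orders in the coupling, at finite scattering
rates, around the half-integer peak. The mechanism is that the AC field
returns an excited electron to the ground subband while moving it one more
well. Relaxation then ceases to limit the current.

Let $|j,a\rangle$ be the state of subband $a=1,\dots,M$ in well $j$. As in
Ref.~\cite{IP}, the field is uniform and shifts the levels of each well
rigidly:
\begin{align}
H={}&\sum_{j,a}[E_a-jf(t)]\,|j,a\rangle\langle j,a|\nonumber\\
&+\sum_{j,a,b}T_{ab}\big(|j+1,b\rangle\langle j,a|+{\rm h.c.}\big),
\end{align}
with real $T_{ab}$ and $f(t)=f_0+\beta\omega\cos\omega t$. We include two kinds
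of collisions, each of which localizes the electron in one well and one
subband. Those of rate $\Gamma>0$ leave it in subband $a$ with probability
$\pi_a$ (Ref.~\cite{IP} corresponds to $\pi_1=1$). Those of rate
$\gamma-\Gamma\ge0$ do not change the populations. Thus $\gamma$ is the half
width of a tunneling resonance. The periodic state of the infinite SL is an
$M\times M$ matrix $\rho(k,t)$ which obeys
\begin{gather}
(L+{\cal C})\rho=\Gamma\Pi,\qquad \Pi={\rm diag}(\pi_a),\label{kin}\\
L=\partial_t+f(t)\partial_k+i[h(k),\,\cdot\,],\quad
{\cal C}=\gamma-(\gamma-\Gamma)D.\nonumber
\end{gather}
Here $h_{ba}=E_a\delta_{ab}+T_{ab}e^{-ik}+T_{ba}e^{ik}$, and $D$ averages over
$k$ and keeps the diagonal. For Hermitian matrix functions let $(A,B)$ be the
average of ${\rm Tr}\,AB$ over $k$ and $t$. Primes denote momentum
derivatives. The dc current density is $en_sv$, where $n_s$ is the sheet
density per well and $v=(\rho,h')$.

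In this scalar product $L$ is antisymmetric, while ${\cal C}$ is symmetric and
${\cal C}\ge\Gamma$. Hence Eq.~(\ref{kin}) has a unique solution, and
$\|\rho\|\le\|\Pi\|\le1$. For every smooth periodic $G$,
\begin{equation}
(\rho,{\cal C}G-LG)=\Gamma(\Pi,G).\label{weak}
\end{equation}

Consider first the dark SL, with $\gamma=\Gamma$. Taking $G=h$ gives the energy
balance $f_0v_{dc}=\Gamma(\rho-\Pi,h)$. At each $k$ both $\rho$ and $\Pi$ are
positive matrices of unit trace. Therefore, at any coupling,
\begin{equation}
|v_{dc}(f_0)|\le\Gamma w/|f_0|,\label{dark}
\end{equation}
where $w$ is the largest spread of the eigenvalues of $h(k)$. The dark
intersubband peaks are thus at most of order $\Gamma$.

We now turn on the AC field. To first order in the coupling, the coefficient
$r_{ba}$ of $e^{-ik}$ in $\rho_{ba}$ obeys
$[\partial_t+\gamma+i(E_b-E_a-f)]r_{ba}=-iT_{ab}(\pi_a-\pi_b)$.
Expanding $e^{i\beta\sin\omega t}$ in Bessel functions gives
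\begin{equation}
v^{(2)}=\sum_{a,b,n}\frac{2\gamma\,(\pi_a-\pi_b)\,T_{ab}^2J_n^2(\beta)}
{\gamma^2+(E_b-E_a-f_0+n\omega)^2}.\label{second}
\end{equation}
This is the current of Ref.~\cite{IP}, with backward hops included and with
the Bessel amplitudes of two adjacent wells combined coherently
\cite{Wacker,reviews}.

To go to all orders, fix coprime integers $p$ and $q\ge1$ and write
\begin{gather*}
f_0=p\omega/q+\eta,\qquad k=\kappa+a(t),\\
a(t)=p\omega t/q+\beta\sin\omega t .
\end{gather*}
Then $L=L_0+\eta\partial_\kappa$, with
$L_0=\partial_t+i[h(\kappa+a(t)),\,\cdot\,]$. The Hamiltonian
$h(\kappa+a(t))$ has period $\tau=2\pi q/\omega$. Let $U(\kappa,t)$ be its
propagator from time $0$, and let
\[
U(\kappa,\tau)=\sum_\alpha e^{-i\varepsilon_\alpha(\kappa)\tau}
P_\alpha(\kappa).
\]
By Rellich's theorem \cite{Kato}, the eigenvalues and orthogonal
eigenprojections of an analytic unitary family in one real variable can be
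chosen analytic. Distinct branches meet only at isolated points, which we call
crossings. A shift of $\kappa$ by $2\pi$ permutes the branches, so
$P_\alpha$ and $\varepsilon_\alpha'$ have period $2\pi M!$. Averages over
$\kappa$ are taken over this period. We define
\[
Q_\alpha(\kappa,t)=UP_\alpha U^\dagger,\qquad
\sigma_\alpha(\kappa)=\langle{\rm Tr}\,\Pi Q_\alpha\rangle_t .
\]
The projector $Q_\alpha$ is periodic in $t$ and satisfies $L_0Q_\alpha=0$. The
weight $\sigma_\alpha$ is the probability that a collision leaves the electron
in the quasienergy band $\alpha$.

\medskip\noindent
(I) {\it Let $\gamma=\Gamma\to0$ with $\eta=x\Gamma$ and $x$ fixed. For any
$M$, $T_{ab}$, $\omega$ and $\beta$, the current $v$ tends to}
\begin{equation}
\Phi(x)=\sum_\alpha\int_0^\infty\!dy\,e^{-y}
\big\langle\varepsilon_\alpha'(\kappa+xy)\,\sigma_\alpha(\kappa)
\big\rangle_\kappa .\label{Phi}
\end{equation}
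{\it The function $\Phi$ is odd and vanishes as $x\to\pm\infty$. If the
eigenvalues of $U(\kappa,\tau)$ are simple for all $\kappa$, the error is
$O(\Gamma)$ and}
\begin{equation}
\Phi(x)=-\!\!\sum_{m=q,2q,\dots}\!\! m
\Big(\sum_a\pi_a\frac{\partial B_m}{\partial E_a}\Big)
\frac{mx}{1+m^2x^2},\label{fourier}
\end{equation}
{\it where
$B_m=\sum_\alpha\langle\varepsilon_\alpha\cos m\kappa\rangle_\kappa^2$.}
\medskip

Equation (\ref{Phi}) has the form of Chambers' path integral \cite{Chambers},
taken along the quasienergy bands. Equation (\ref{fourier}) is a sum of
Esaki--Tsu curves, whose heights are derivatives of the squared harmonics of
these bands with respect to the subband energies.

The proof rests on the following fact. Let $G$ be smooth and periodic, put
$\hat G=\int_0^\tau U^\dagger GU\,dt$, and suppose that
$P_\alpha\hat GP_\alpha=0$ for all $\alpha$. Then $(\rho,G)\to0$.

To see this, we solve $L_0Y=G$ by
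$Y=U(Y_0+\int_0^tU^\dagger GU\,dt_1)U^\dagger$. This $Y$ is periodic in $t$
if
\[
\big[e^{i(\varepsilon_\alpha-\varepsilon_{\alpha'})\tau}-1\big]
P_\alpha Y_0P_{\alpha'}=P_\alpha\hat GP_{\alpha'} .
\]
For $\alpha=\alpha'$ we may take $P_\alpha Y_0P_\alpha=0$. The other blocks
have smooth solutions away from the crossings. If there are no crossings,
Eq.~(\ref{weak}) gives
\[
(\rho,G)=\Gamma(\rho,Y-xY')-\Gamma(\Pi,Y)=O(\Gamma).
\]
Otherwise we apply this to $\chi G$, where $\chi(\kappa)$ is a smooth cutoff
that vanishes near the crossings. The remainder is at most
$\|(1-\chi)G\|$, which is independent of $\Gamma$ and as small as we like.
This establishes the fact.

From $\partial_t(U^\dagger U')=-iU^\dagger h'U$ we get
$P_\alpha\widehat{h'}P_\alpha=\tau\varepsilon_\alpha'P_\alpha$. Hence
\[
v=\sum_\alpha(\rho,\varepsilon_\alpha'Q_\alpha)+o(1).
\]
Now let
$\phi_\alpha(\kappa)=\int_0^\infty e^{-y}\varepsilon_\alpha'(\kappa+xy)\,dy$,
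so that $\phi_\alpha-x\phi_\alpha'=\varepsilon_\alpha'$. With
$G=\sum_\alpha\phi_\alpha Q_\alpha$, Eq.~(\ref{weak}) reads
\[
\sum_\alpha(\rho,\varepsilon_\alpha'Q_\alpha)
=\sum_\alpha\langle\phi_\alpha\sigma_\alpha\rangle_\kappa
+x\sum_\alpha(\rho,\phi_\alpha Q_\alpha').
\]
Orthogonal projectors satisfy $Q_{\alpha'}Q_\alpha'Q_{\alpha'}=0$ for all
$\alpha,\alpha'$. The last term therefore tends to zero, and
Eq.~(\ref{Phi}) follows.

Since $h(-k)^*=h(k)$ and $a(-t)=-a(t)$, we have
$U(-\kappa,-t)^*=U(\kappa,t)$. The reflection $\kappa\to-\kappa$ thus permutes
the branches together with their weights and reverses their slopes, so $\Phi$
is odd. Its limits at $x\to\pm\infty$ both equal
$\sum_\alpha\langle\varepsilon_\alpha'\rangle\langle\sigma_\alpha\rangle$, and
must be zero.

Finally, suppose that the eigenvalues are simple. Each $\varepsilon_\alpha$ is
then even. A time shift by $2\pi/\omega$ shows that the spectrum is invariant
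under $\kappa\to\kappa+2\pi p/q$, and hence under
$\kappa\to\kappa+2\pi/q$. The eigenvalues keep their cyclic order, and
$\sum_\alpha\varepsilon_\alpha=\langle{\rm Tr}\,h\rangle_t+{\rm const}$ is
unchanged by the shift. So each $\varepsilon_\alpha$ has period $2\pi/q$. The
Hellmann--Feynman theorem gives
$\sigma_\alpha=\sum_a\pi_a\partial\varepsilon_\alpha/\partial E_a$. Inserting
Fourier series in Eq.~(\ref{Phi}) yields Eq.~(\ref{fourier}), and (I) is
proved.

The derivation of Eq.~(\ref{Phi}) is unchanged if $\Pi$ depends smoothly on
$k$, as for relaxation to a thermal miniband. For one subband it then gives
the integer replicas of Ref.~\cite{Ignatov}, and zero for $q\ge2$.

These resonances stand on a vanishing background. At any fixed $f_0$, the
state $\rho=\Gamma(\Gamma+L)^{-1}\Pi$ tends to the projection of $\Pi$ on the
kernel of $L$. The isometry $G(k,t)\to G(-k,-t)^*$ anticommutes with $L$,
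fixes $\Pi$ and reverses $h'$. That projection is therefore orthogonal to
$h'$, and $v\to0$.

It remains to decide whether $\Phi$ is different from zero. Take two subbands,
with spacing $\Delta=E_2-E_1$. In symmetric wells they have opposite parity,
so that $T_{21}=-T_{12}$. We only need the relative sign.

\medskip\noindent
(II) {\it Let $M=2$, $\pi_1\ne\pi_2$, $T_{12}T_{21}<0$ and $\beta\ne0$, the
couplings and $\omega$ being otherwise arbitrary. For all $\Delta$ outside a
countable set, $\Phi\not\equiv0$ at every rational $p/q$.}
\medskip

It is enough to treat one $p/q$. The trace of $h$ drops out of
Eq.~(\ref{Phi}) because $\sum_\alpha\sigma_\alpha=1$. We may thus take
\[
h=\begin{pmatrix}-\Delta/2-\mu\cos k&\bar g\\
g&\Delta/2+\mu\cos k\end{pmatrix},
\]
with $\mu=T_{22}-T_{11}$, $g=T_{12}e^{-ik}+T_{21}e^{ik}$ and $\bar g=g^*$. The
eigenvalues of $U(\kappa,\tau)$ are $e^{\mp i\theta}$, and $C=\cos\theta$ is an
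entire function of $\kappa$ and $\Delta$. With subscripts for derivatives,
\begin{equation}
R\equiv(1-C^2)C_{\kappa\Delta}+CC_\kappa C_\Delta
=-\theta_{\kappa\Delta}\sin^3\theta \label{R}
\end{equation}
wherever $\theta$ is analytic. We first show that the entire function $R$ is
not identically zero, and then that this forces $\Phi\not\equiv0$.

For the first step we use the Riccati expansion familiar from the
Zakharov--Shabat problem \cite{ZS}. The ratio $u=\psi_2/\psi_1$ of the
components of a wave function obeys
\[
(\Delta-i\partial_t)u=-g-2\mu u\cos k+\bar gu^2 .
\]
For $\Delta=iy$, $y>0$, the inverse of $\Delta-i\partial_t$ on periodic
functions has supremum norm at most $1/y$. For large $y$ the contraction
principle gives a periodic solution $u=O(1/y)$, analytic in the parameters. It
also gives the asymptotic series $u\sim\sum_{j\ge1}u_j\Delta^{-j}$, with
$u_1=-g$ and
\[
u_{j+1}=i\dot u_j-2\mu u_j\cos k+\bar g\sum_{l=1}^{j-1}u_lu_{j-l}.
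\]
The corresponding Floquet phase is
\[
\theta/\tau=\Delta/2+\langle\mu\cos k-\bar gu\rangle_t ,
\]
and $\sin\theta\ne0$ because ${\rm Im}\,\theta$ is large.

Suppose that $R\equiv0$. The difference between the values of
$\langle\bar gu\rangle_t$ at two momenta is then independent of $y$. It tends
to zero as $y\to\infty$, so it vanishes. Hence every
$\langle\bar gu_j\rangle_t$ is independent of $\kappa$.

Now $\bar gu_j$ is a trigonometric polynomial in $k=\kappa+a(t)$ of degree at
most $j+1$. The term $i\dot u_j$ does not raise the degree. The coefficient
$e_j$ of $e^{i(j+1)k}$ is therefore a constant, determined by
\[
e_1=-T_{12}T_{21}>0,\qquad
e_{j+1}=-\mu e_j+\sum_{l=1}^{j-1}e_le_{j-l}.
\]
Changing the sign of $\mu$ multiplies $e_j$ by $(-1)^{j-1}$. For $\mu\le0$ all
terms are nonnegative, and $e_j\ge e_1e_{j-2}$ for $j\ge3$. Thus $e_j>0$ for
every odd $j$. Taking $j+1=2ql$, the highest harmonic in $\kappa$ can vanish
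only if
\[
\langle e^{2iql\,a(t)}\rangle_t=J_{2pl}(2ql\beta)=0
\quad\hbox{for all }l\ge1 .
\]
If $q|\beta|<|p|$ this fails at $l=1$, since $J_\nu(z)>0$ for $0<z\le\nu$
\cite{Watson}. If $q|\beta|\ge|p|$, it would mean that $2qa(t)$ is uniformly
distributed modulo $2\pi$. But $\dot a$ then has a zero, so the phase spends a
fraction of time at least of order $\sqrt\epsilon$ in some window of width
$\epsilon$. This contradiction proves that $R\not\equiv0$.

For the second step, write
$U(\kappa,\tau)=C-i\,{\bf b}\cdot\boldsymbol\sigma$ in terms of the Pauli
matrices. The vector ${\bf b}(\kappa,\Delta)$ is real analytic, and it is not
identically zero because $R\not\equiv0$. Near any point we can divide its
components by their greatest common divisor. In two variables, the quotients
have at most an isolated common zero. The axis of ${\bf b}$ is therefore
locally analytic outside a discrete set of points.

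We discard the values of $\Delta$ that occur at these points, and those for
which ${\bf b}$ vanishes for all $\kappa$. By periodicity in $\kappa$ they form
a discrete set. Let $I$ be one of the remaining open intervals. On the simply
connected strip $\kappa\in{\bf R}$, $\Delta\in I$, the eigenprojections and
$\theta$ are jointly analytic, and $\theta_\kappa$, $\theta_\Delta$ have period
$4\pi$. The quasienergies are $\pm\theta/\tau$, with weights
$\sigma_\pm=\frac12\mp(\pi_1-\pi_2)\theta_\Delta/\tau$. Equation (\ref{Phi})
becomes
\[
\Phi=-\frac{2(\pi_1-\pi_2)}{\tau^2}\int_0^\infty\!dy\,e^{-y}
\langle\theta_\kappa(\kappa+xy)\,\theta_\Delta(\kappa)\rangle_\kappa .
\]
Let $A_m(\Delta)$ and $N_m(\Delta)$, with $2m$ an integer, be the Fourier
coefficients of $\theta_\kappa$ and $\theta_\Delta$. They are analytic on $I$
and satisfy $\partial_\Delta A_m=imN_m$. If $\Phi\equiv0$ at some $\Delta$,
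uniqueness of the Laplace transform gives $A_mN_m^*=0$ there for all $m$.
Suppose that this happens for uncountably many $\Delta\in I$. Then, for each
$m$, either $A_m$ or $N_m$ vanishes on all of $I$. In both cases $N_m\equiv0$
for $m\ne0$. So $\theta_{\kappa\Delta}=0$ on the strip and $R\equiv0$, which we
have excluded. This proves (II).

A weaker form holds for any number of subbands, in particular for the three
of Ref.~\cite{IP}. Let $\pi_1=1$ and $\beta\ne0$, fix $p/q$, and scale the
couplings as $\lambda T_{ab}$. If the numbers $e^{-iE_a\tau}$ are distinct,
Eq.~(\ref{fourier}) applies for small $\lambda$, and
$\partial B_m/\partial E_1$ is a convergent power series in $\lambda$. Its
coefficients are polynomials in the $T_{ab}$. They are holomorphic on the
connected set of complex $E_a$ where those numbers are distinct. By (II), one
of them is nonzero at a point where only two subbands are coupled. Hence, for
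almost all $E_a$ and $T_{ab}$, the peak at $p/q$ is present for all
sufficiently small $\lambda\ne0$.

We can now compare with the established theory. For $q\ge2$ every argument
$f_0+n\omega$ in Eq.~(\ref{tucker}) has modulus at least $\omega/q-|x|\Gamma$.
Even if the exact dark curve is used, Eq.~(\ref{dark}) gives, for small
$\Gamma$,
\begin{equation}
|v_T|\le\frac{\Gamma w}{\omega/q-|x|\Gamma}\longrightarrow0 ,
\end{equation}
whereas $v\to\Phi(x)$. Wherever $\Phi(x)\ne0$, the ratio $|v/v_T|$ grows at
least as fast as $1/\Gamma$. So does the ratio of $|v|$ to any dark
intersubband peak. Because $\Phi$ is odd, one side of each fractional
resonance shows absolute negative conductance.

Next we keep $\gamma$ and $\Gamma$ finite, in the regime where the sidebands
are well resolved. Let $M=2$, $\pi_1=1$ and
\[
f_0=p\omega/2+\eta,\qquad\Delta=r\omega/2+\delta,
\]
with $p$ and $r$ odd. The ground level of a well is then nearly resonant with
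the excited levels of both neighbors, through the amplitudes
\[
t_+=T_{12}J_{(r-p)/2}(\beta),\qquad t_-=T_{21}J_{-(r+p)/2}(\beta).
\]
With $\gamma_m=\gamma+im\eta$ we define
\begin{gather*}
W_\pm(s)=\frac{2t_\pm^2s}{s^2+(\delta\mp\eta)^2},\qquad
b_m=\frac{4t_+t_-\gamma_m}{\gamma_m^2+\delta^2},\\
d_m=\gamma_m+2W_+(\gamma_m)+2W_-(\gamma_m),\\
K=\cfrac{b_1^2}{d_2-\cfrac{b_3^2}{d_4-\cfrac{b_5^2}{d_6-\cdots}}}\ .
\end{gather*}
The quantities $W_\pm\equiv W_\pm(\gamma)$ are the resonant forward and
backward rates of Eq.~(\ref{second}).

\medskip\noindent
(III) {\it The continued fraction $K$ converges. As $\omega\to\infty$ at fixed
$p,r,\beta,T_{ab},\delta,\eta,\gamma$ and $\Gamma$,}
\begin{equation}
v=\Gamma\,\frac{W_+-W_-+\delta\,{\rm Im}(K/\gamma_1)}
{\Gamma+2(W_++W_--{\rm Re}\,K)}+O(1/\omega).\label{cf}
\end{equation}

To prove it, we multiply $\rho_{21}$ by $e^{ir\omega t/2}$, which leaves
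${\cal C}$ and $\Pi$ unchanged. Up to a constant, the Hamiltonian becomes
$\tilde h=\bar h+\partial_th_1$, where
\[
\bar h=\begin{pmatrix}0&g_0^*\\ g_0&\delta\end{pmatrix},\qquad
g_0=t_+e^{-i\kappa}+t_-e^{i\kappa}.
\]
The matrix $h_1$ is periodic, and it is $O(1/\omega)$ together with its
$\kappa$ derivatives. The couplings $T_{aa}$ average out because $p$ is odd.
Let $\bar L=\eta\partial_\kappa+i[\bar h,\,\cdot\,]$, and let $\bar G(\kappa)$
solve $({\cal C}-\bar L)\bar G=\bar h'$. The function
$G=\bar G-i[h_1,\bar G]-h_1'$ satisfies
$({\cal C}-L)G=\tilde h'+O(1/\omega)$ in norm. Equation (\ref{weak}) then gives
$v=\Gamma(\Pi,\bar G)+O(1/\omega)$. The first term is the current of the static
problem $(\bar L+{\cal C})\rho=\Gamma\Pi$.

In that problem put $z=\rho_{11}-\rho_{22}=\sum_m z_me^{im\kappa}$ and
$c=\rho_{21}=\sum_m c_me^{im\kappa}$. They obey
\begin{gather*}
(\gamma+i\delta+\eta\partial_\kappa)c=-ig_0z,\\
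\eta z'+\gamma(z-z_0)+\Gamma(z_0-1)=4\,{\rm Im}(g_0^*c).
\end{gather*}
The first equation gives
$c_m=-i(t_+z_{m+1}+t_-z_{m-1})/(\gamma_m+i\delta)$. Since $z_{-m}=z_m^*$, the
second one becomes
\begin{gather*}
d_mz_m+b_{m-1}z_{m-2}+b_{m+1}z_{m+2}=0\quad(m\ne0),\\
(\Gamma+2W_++2W_-)z_0+2\,{\rm Re}(b_1z_2)=\Gamma .
\end{gather*}
Eliminating $c$ has added to $\gamma_m$ the bounded operator
$2g_0^*S_+g_0+2g_0S_-g_0^*$, where
$S_\pm=(\gamma\pm i\delta+\eta\partial_\kappa)^{-1}$. Its Hermitian part is
nonnegative. Every truncation of the system for $z_2,z_4,\dots$ therefore has
an inverse of norm at most $1/\gamma$, and the truncated solutions converge to
the exact one. This proves the convergence of $K$ and gives $b_1z_2=-Kz_0$.
The current is
\begin{align*}
(\rho,\bar h')&=2\,{\rm Re}(it_+c_{-1}-it_-c_1)\\
&=(W_+-W_-)z_0+{\rm Re}(i\delta\,b_1z_2/\gamma_1).
\end{align*}
Substituting $z_0$ and $z_2$ gives Eq.~(\ref{cf}).

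We now apply Eq.~(\ref{cf}), omitting the $O(1/\omega)$ term. To lowest order
it gives $v=W_+-W_-$, the resonant part of Eq.~(\ref{second}). For $t_-=0$ it
gives the known saturated sideband $\Gamma W_+/(\Gamma+2W_+)$
\cite{KS,Stoof}, which never exceeds $\Gamma/2$. For $\eta=0$ the fraction is
periodic, and
\[
v=\frac{\Gamma(W_+-W_-)}
{\Gamma-\gamma+\sqrt{(\gamma+2W_++2W_-)^2-16W_+W_-}} .
\]
At strong coupling, with $|t_+|\neq|t_-|$, this tends to $\pm\Gamma/2$, that
is, one well per decay of the excited level. This is the quantized
displacement found for dissipative dimerized chains by Rudner and Levitov and
by Kastoryano and Rudner \cite{Rudner}.

The relaxation limit is broken when $\eta$ is of the order of $\gamma$. Let
$\gamma=\Gamma\to0$, $\eta=x\Gamma$ and $\delta\ne0$. The proof of (I) applies
to $\bar h$, whose level splitting is $\Omega=\sqrt{A(1+\xi\cos2\kappa)}$ with
$A=\delta^2+4t_+^2+4t_-^2$ and $\xi=8t_+t_-/A$. We obtain
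\[
\Phi=\sum_{m=2,4,\dots}\langle\Omega\cos m\kappa\rangle
\Big\langle\frac{\delta\cos m\kappa}{\Omega}\Big\rangle
\frac{m^2x}{1+m^2x^2}.
\]
For $|t_\pm|\ll|\delta|$, this and Eq.~(\ref{cf}) both reduce to
$-16t_+^2t_-^2x/[\delta^3(1+4x^2)]$. In the binomial series of
$(1+\xi\cos2\kappa)^{\pm1/2}$, all contributions to a given harmonic have the
same sign, and this sign is opposite for the two exponents. All terms of
$\Phi$ thus have the sign of $-x\delta$. Keeping the first contribution to
$m=2$ gives
\begin{equation}
|\Phi(\tfrac12)|\ge
\frac{4|\delta|\,t_+^2t_-^2}{(\delta^2+4t_+^2+4t_-^2)^2}.\label{lower}
\end{equation}

Dephasing does not remove the effect. The static problem can be written as
$(\bar L+\gamma)\rho=\Gamma\Pi+(\gamma-\Gamma)D\rho$. By linearity, its current
is that of the problem with the single rate $\gamma$, multiplied by
$\Gamma/[\gamma-(\gamma-\Gamma)\zeta]$. Here $\zeta$ is the value of $z_0$ in
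the single-rate problem, and $0\le\zeta\le1$ because $\bar L$ is antisymmetric.
The factor is therefore at least $\Gamma/\gamma$.

As an example, take $p=r=1$ and $|T_{12}|=|T_{21}|=T$. An electron tunnels to
the excited level of the next well without exchanging a photon, and goes on to
the ground level of the following well by emitting one. At $\beta\simeq1.43$
we have $J_0=J_1\simeq0.55$. With $\delta^2=8t_+^2/3$, Eq.~(\ref{lower}) gives
$|\Phi(\frac12)|>0.03\,T$. For $\gamma\ll T\ll\omega$, with the limits taken in
the order above, the current is at least $0.03\,T\,\Gamma/\gamma$. The dark
peak is at most $\Gamma/2$. In weakly coupled samples, where $T\ll\gamma$,
Eq.~(\ref{second}) remains the leading term. The large enhancement calls for
thin barriers and narrow lines, or for an optical lattice.

In conclusion, the photoassisted current through a SL is not in general a sum
of replicas of the dark current. We have obtained its exact weak-scattering
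form near every rational bias, and its half-integer resonance at all couplings
when the sidebands are resolved. For two subbands, and all but countably many
level spacings, every rational bias carries a peak whose height is set by the
coupling and not by relaxation. These results hold for a uniform field,
rigidly shifted levels and phenomenological collision rates. The limit in (I)
is not claimed to be uniform in $q$, and for more than two subbands we have
proved the existence of the peaks only at weak coupling. Their stability
against the formation of field domains is left open.

\end{document}
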